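\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\title{Formal mapping spaces and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a connected finite complex that is not rationally acyclic, and let $Y$ be any nilpotent space of finite type. We prove that the space of null homotopic maps from $X$ to $Y$ is rationally formal if and only if its cohomology is a complete intersection, and we express this condition in terms of the algebras $H^*(X;\Q)$ and $H^*(Y;\Q)$. This removes the connectivity and the finiteness hypotheses on $Y$ from a theorem of F\'elix. The algebra $H^*(Y;\Q)$ need not be finitely generated.
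\end{abstract}

\section{Introduction}

Throughout the paper cohomology has rational coefficients, and the spaces $X$ and $Y$ are subject only to the conditions
$$\mbox{(H)}\quad\left\{\begin{array}{l}
\mbox{$(i)$ $X$ is a connected finite CW complex and $\widetilde H^*(X)\neq 0$,}\\
\mbox{$(ii)$ $Y$ is connected and nilpotent, with finite Betti numbers.}
\end{array}\right.$$
We write $m$ and $n$ for the smallest and the largest degree in which $\widetilde H^*(X)$ is nonzero, and $\Map(X,Y;g)$ for the component of a map $g$ in $\Map(X,Y)$. Our problem is to decide when the component $\Map(X,Y;0)$ of the constant maps is formal. If $Y$ is $n$-connected, this is rationally the only component.

By a theorem of Thom \cite{Th}, the mapping space is formal when $Y$ is a product of Eilenberg-MacLane spaces. Several converses are known, all for $n$-connected targets. Dupont and Vigu\'e-Poirrier \cite{DV} treat the case where $X=S^1$ and $H^*(Y)$ is finitely generated. Vigu\'e-Poirrier \cite{Vig} extends their result to spaces $X$ with a nonzero spherical rational homology class of odd degree, and shows by an example that it fails for $X=S^2$. Yamaguchi \cite{Ya} treats elliptic targets. Finally F\'elix \cite{Fe} proves that, for a finite $n$-connected complex $Y$, the mapping space is formal exactly when $Y$ is rationally a product of odd spheres.

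The general answer requires two definitions. A \emph{complete intersection} is a connected graded commutative algebra of finite type of the form $\land U/(f_1,f_2,\dots)$, where the $f_j$ are decomposable elements of even degree and each is a non zero divisor modulo the preceding ones. The sequence may be empty, finite or infinite.

Next write $H^*(Y)=\land U/(f_j)$, with arbitrary relations $f_j$, and let $(e_\alpha)$ be a homogeneous basis of $H^*(X)$ with $e_0=1$. For each basis element $u$ of $U$ and each $\alpha$ with $|e_\alpha|<|u|$, take a variable $u_\alpha$ of degree $|u|-|e_\alpha|$, and let $U_X$ be the span of these variables. Define a morphism $\varphi:\land U\to H^*(X)\otimes\land U_X$ and elements $f_{j,\alpha}$ by
\begin{equation}\label{jets}
\varphi(u)=\sum_{|e_\alpha|<|u|}e_\alpha\otimes u_\alpha\,,\qquad
\varphi(f_j)=\sum_\alpha e_\alpha\otimes f_{j,\alpha}\,.
\end{equation}
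We put
$$(H^*(Y):H^*(X))=\land U_X/(f_{j,\alpha})\,.$$
This is a rational and connected version of the division functor of Lannes \cite{La}. It is independent of the choices, since its morphisms to a connected algebra $R$ correspond to the morphisms $H^*(Y)\to H^*(X)\otimes R$ that send $H^+(Y)$ into $H^*(X)\otimes R^+$.

\begin{theorem}\label{main}
For $X$ and $Y$ as in {\rm (H)}, the following are equivalent.
\begin{enumerate}
\item[(1)] $\Map(X,Y;0)$ is formal.
\item[(2)] $H^*(\Map(X,Y;0))$ is a complete intersection.
\item[(3)] $(H^*(Y):H^*(X))$ is a complete intersection.
\end{enumerate}
They imply that $H^*(Y)$ is a complete intersection.
\end{theorem}

Thus formality depends only on the two cohomology algebras. The products in $H^*(X)$ do play a role. Take the target of Vigu\'e-Poirrier's example, for which $H^*(Y)=\Q[x,y]/(xy)$ and $|x|=|y|=4$. For $X=S^2\vee S^4$ the algebra in (3) is $\Q[x,y,x',y']/(xy,\,x'y+xy')$, so $\Map(X,Y;0)$ is formal. For $X=\mathbb CP^2$ there is a third relation $x'y'$. The three relations lie in the ideal $(x,x')$, so $\Map(X,Y;0)$ is not formal.

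For finite targets, among others, condition (3) can be solved completely.

\begin{theorem}\label{explicit}
Suppose that $H^*(Y)$ is finite dimensional, or that $m$ is odd. Then $\Map(X,Y;0)$ is formal if and only if $H^*(Y)$ is the tensor product of a free graded commutative algebra and a complete intersection generated in degrees $\leq m$. In that case $\Map(X,Y;0)$ is rationally the product of $Y$ and of Eilenberg-MacLane spaces.
\end{theorem}

\begin{corollary}\label{spheres}
Suppose that $H^*(Y)$ is finite dimensional and that $H^{2k}(Y)=0$ for $0<2k\leq m$. Then $\Map(X,Y;0)$ is formal if and only if $Y$ is rationally a product of odd spheres.
\end{corollary}

So the conclusion of \cite{Fe} is governed by the bottom degree $m$ rather than by the top degree $n$. The range is optimal, because $\Map(X,S^{2k};0)$ is formal for $2k\leq m$.

The main difficulty in Theorem \ref{main} is to prove that $H^*(Y)$ is a complete intersection. As in \cite{DV} and \cite{Fe} we use an Euler derivation, and as in \cite{Fe} we use the map $\Omega^nY\to\Map(X,Y)$. Those papers then rely on finite generation of the cohomology, which we replace by two results on bigraded models. For such a model $(\land V,d)$, with $V=\oplus V_p^q$, and an integer $D\geq1$, put
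$$V[D]=\bigoplus_{q\leq D(p+1)}V_p^q\,.$$

\begin{theorem}\label{ci}
Let $(\land V,d)$ be the bigraded model of a connected algebra $H$ of finite type. Then $H$ is a complete intersection if and only if $V[D]$ is finite dimensional for every $D$. In that case, for every minimal presentation $H=\land U/(f_j)$, the $f_j$ have even degree, and their images in the polynomial algebra $\land U/(U^{\rm odd})$ form a regular sequence.
\end{theorem}

\begin{theorem}\label{mapping}
Let $(\land Z,d)$ be a bigraded model with $Z$ of finite type, let $D\geq 1$, and let $\psi:(\land Z,d)\to(\land W,d)$ be a morphism to a minimal Sullivan algebra with $W=W^{\geq2}$. Suppose that $\psi(Z_0^{\leq D})=0$, and that the linear part of $\psi$ is surjective and vanishes on $Z_p^q$ for $q>D(p+1)$. Then the cup length of $H(\land W,d)$ is at most $\dim Z_0^{\leq D}$.
\end{theorem}

For finite dimensional $V$, Theorem \ref{ci} is due to F\'elix and Halperin \cite{FH1}. It also shows that $H$ is a complete intersection as soon as $V_p=0$ for large $p$. The analogue of this for noetherian rings is a conjecture of Quillen, proved in \cite{AH} and \cite{Av}. Theorem \ref{mapping} is a variant of the mapping theorem of \cite{FH2} in which $(\land Z,d)$ may have infinite category.

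Theorems \ref{main} and \ref{explicit} are deduced from Theorems \ref{ci} and \ref{mapping} in Sections 3 and 4. Section 5 deduces Theorem \ref{ci} from Theorem \ref{mapping}, which is proved in Section 6. In Section 7 we determine when all components of $\Map(X,Y)$ are formal, and we show that Theorem \ref{main} does not extend to a single arbitrary component.

\section{Rational homotopy}

Our references for Sullivan models are \cite{FHT} and \cite{FOT}. Algebras are graded commutative over $\Q$. The linear part of a morphism $\psi$ of Sullivan algebras is denoted by $Q\psi$. The cup length of a connected algebra $H$ is the largest $k$ with $(H^+)^k\neq0$. We use freely that the tensor product with a semifree module preserves quasi-isomorphisms, and that a quasi-isomorphism of semifree modules is a homotopy equivalence \cite[\S 6]{FHT}.

Halperin and Stasheff \cite{HS} attach to each connected algebra $H$ its \emph{bigraded model}. This is a minimal Sullivan algebra $(\land V,d)$, unique up to isomorphism, such that
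$$V=\bigoplus_{p\geq0,\,q\geq1}V_p^q\,,\quad d(V_p^q)\subset(\land V)_{p-1}^{q+1}\,,\quad H_0(\land V)=H\,,\quad H_{>0}(\land V)=0\,.$$
We call $q$ the degree, $p$ the lower degree and $p+q$ the weight. Parity always refers to the degree. The differential preserves the weight. The construction may start from any minimal presentation $H=\land U/(f_j)$: then $V_0=U$, and $V_1$ has a basis $(y_j)$ with $dy_j=f_j$. Morphisms of algebras lift to bigraded morphisms of the models. A space is formal if and only if its minimal model is the bigraded model of its cohomology.

We record three standard facts.
\begin{enumerate}
\item[(a)] A retract $Y$ of a formal space $M$ is formal. Indeed, if $\land V$ and $\land Z$ are their minimal models, the composite $\land V\to\land Z\to H^*(M)\to H^*(Y)$ is a quasi-isomorphism.
\item[(b)] In a formal minimal algebra a decomposable cocycle represents a decomposable class. To see this, apply a morphism to the cohomology that induces the identity.
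\item[(c)] The bigraded model of a complete intersection $\land U/(f_j)$ is the Koszul complex $\land U\otimes\land(y_j)$, $dy_j=f_j$. It maps by a quasi-isomorphism to every differential algebra with this cohomology, and such an algebra is therefore formal.
\end{enumerate}

Under (H) the components of $\Map(X,Y)$ are nilpotent with finite Betti numbers, and are rationalized by rationalizing $Y$ \cite{HMR}. Their models are described in \cite{Ha}, \cite{BS} and \cite{Be}. We need the following case. Let $(\land V,d)$ be the minimal model of $Y$, and let $\overline V$ be a copy of $V^{>n}$ with degrees lowered by $n$. Then the minimal model of $\Map(S^n,Y;0)$ is
\begin{equation}\label{sphere}
(\land V\otimes\land\overline V,d)\,,\qquad d\overline v=(-1)^ns(dv)\,,
\end{equation}
where $s:\land V\to\land V\otimes\overline V$ is the derivation with $sv=\overline v$ for $|v|>n$ and $sv=0$ for $|v|\leq n$.

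\section{Proof of Theorem \ref{main}}

Write $M=\Map(X,Y;0)$ and $H=H^*(Y)$. Suppose first that $M$ is formal. Its retract $Y$ is then formal. Let $(\land Z,d)$ and $(\land V,d)$ be the bigraded models of $M$ and $Y$. Both $Z$ and $V$ have finite type. We give $\overline v$ the same lower degree as $v$.

A nonzero class in $H^n(X)$ has square zero, so it comes from a map to the rational sphere $S^n_\Q$. By compactness we obtain a map $\kappa:X\to S^n$ that is nonzero on $H^n$. Since $\Sigma^2X$ is rationally a wedge of spheres, some composite $S^{n+2}\to\Sigma^2X\to S^{n+2}$ with $\Sigma^2\kappa$ has nonzero degree. For $k\geq2$ we have $\pi_k(M)=\pi_k(Y)\oplus[\Sigma^kX,Y]_*$, naturally in $X$. Hence the map $\Map(S^n,Y;0)\to M$ induced by $\kappa$ is injective on $\pi_k\otimes\Q$ for $k\geq2$. It is thus represented by a morphism
$$\chi:(\land Z,d)\to(\land V\otimes\land\overline V,d)$$
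whose linear part is surjective in degrees $\geq2$. Let $\sigma:Z\to\overline V$ be the second component of $Q\chi$. The morphism $\chi$ need not preserve lower degrees, but we have the following estimate.

\begin{lemma}\label{shift}
Choose $c\geq1$ such that $V_p^{\leq n}=0$ for $p\geq c$. Then $\sigma(Z_p)\subset\overline V_{\leq p+c}$ for all $p$.
\end{lemma}

\begin{proof}
Let $sV$ be a copy of the whole of $V$ with degrees lowered by $n$. Consider the differential module $\Omega=\land V\otimes sV$ with $d(sv)=(-1)^ns(dv)$, where now $s:\land V\to\Omega$ is the derivation extending $v\mapsto sv$. By minimality $\Omega'=\land V\otimes s(V^{\leq n})$ is a differential submodule, and $\Omega/\Omega'$ is the submodule $\land V\otimes\overline V$ of (\ref{sphere}).

Let $\mathfrak m$ be the module $\land^+V$ with degrees lowered by $n$. Multiplication by the weight is a derivation of $\land V$ that commutes with $d$. It therefore induces a morphism of bigraded differential modules
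$$\varepsilon:\Omega\to\mathfrak m\,,\qquad\varepsilon(sv)=(p+q)\,v\quad(v\in V_p^q)\,.$$
Factor $\varepsilon$, in bigraded modules, as an inclusion $\Omega\subset P$ with semifree quotient followed by a quasi-isomorphism $P\to\mathfrak m$. Put $G=H\otimes_{\land V}(P/\Omega')$. In the exact sequence
$$0\to H\otimes s(V^{\leq n})\to H\otimes_{\land V}P\to G\to0$$
the first term is zero in lower degrees $\geq c$, and the homology of the second is concentrated in lower degree $0$. Therefore $H_p(G)=0$ for $p>c$.

The map $P\to\mathfrak m$, followed by the projection on the indecomposables of degree $>n$ of $\land V$, induces a map $\gamma:G\to\overline V$. It preserves lower degrees, vanishes on $H^+G$ and on $dG$, and satisfies $\gamma(\overline v)=(p+q)\overline v$ for $v\in V_p^q$.

Let $\chi_0$ and $\chi_1$ be the components of $\chi$ of word length $0$ and $1$ in $\overline V$. Through $\chi_0$ and $\land V\to H$ we regard $G$ as a $\land Z$-module. Then $\chi_1$ induces a derivation $\xi:\land Z\to G$ with $d\xi=\xi d$, and $\gamma\xi=\gamma\sigma$ on $Z$.

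We construct, by induction on $p$, a derivation $\eta:\land Z\to G$ of degree $-1$ such that $\xi'=\xi-d\eta-\eta d$ maps $Z_p$ into $G_{\leq p+c}$. Suppose that $\eta$ is defined on $Z_{<p}$ and let $z$ be a basis element of $Z_p$. Then
$$d\big(\xi(z)-\eta(dz)\big)=\xi'(dz)\in H\cdot\xi'(Z_{<p})\subset G_{\leq p-1+c}\,.$$
The components of $\xi(z)-\eta(dz)$ of lower degree $>p+c$ are thus cocycles, and hence boundaries. We take for $\eta(z)$ a primitive of their sum.

Since $dz$ is decomposable, $\eta(dz)$ lies in $H^+G$. It follows that $\gamma\sigma(z)=\gamma\xi'(z)\in\overline V_{\leq p+c}$. Weights are positive, so the same holds for $\sigma(z)$.
\end{proof}

\begin{proposition}\label{target}
If $M$ is formal, then $H^*(Y)$ is a complete intersection.
\end{proposition}

\begin{proof}
Fix $D\geq 1$, and let $W\subset\overline V$ be spanned by the $\overline v$ such that $v\in V_p^q$ with
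$$p\geq2c\qquad\mbox{and}\qquad n+2D<q\leq D(p+1)\,.$$
Let $\psi:(\land Z,d)\to(\land W,0)$ be the composite of $\chi$ and the projection that kills all other generators. Its linear part is surjective. Since $W$ lies in degrees $>2D$, we have $\psi(Z_0^{\leq2D})=0$. If $Q\psi(Z_a^b)\neq0$, then by Lemma \ref{shift} there is a pair $(p,q)$ as above with $b=q-n$ and $p\leq a+c$. Thus $a\geq c$, and
$$b\leq D(a+c+1)\leq2D(a+1)\,.$$
Theorem \ref{mapping}, applied with $2D$, shows that $\land W$ has finite cup length. So $W$ is finite dimensional. The remaining summands of $V[D]$ have degree at most $\max(2cD,\,n+2D)$. Hence $V[D]$ is finite dimensional, and Theorem \ref{ci} applies.
\end{proof}

We now study targets whose cohomology is a complete intersection. For finitely many generators the next lemma follows from \cite{FH1}.

\begin{lemma}\label{twostage}
Let $B=(\land U\otimes\land W,d)$ be a Sullivan algebra of finite type with $dU=0$ and $dW\subset\land U$. Then $B$ is formal if and only if $H(B)$ is a complete intersection, and this holds if and only if $\land U/(dW)$ is a complete intersection.
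\end{lemma}

\begin{proof}
Let $W^\circ\subset W$ be a complement of the kernel of the linear part of $d$. Dividing by $W^\circ$ and $dW^\circ$ is a quasi-isomorphism and does not change $\land U/(dW)$. So we may assume that $B$ is minimal.

Let $I\subset\land U$ be the ideal generated by $dW$. Write $W=W'\oplus W''$, where $d$ induces an isomorphism $W'\to I/(\land^+U\cdot I)$. After subtracting elements of $\land U\otimes W'$ from the generators in $W''$, we have
$$B=B'\otimes(\land W'',0)\,,\qquad B'=(\land U\otimes\land W',d)\,.$$
Here $B'$ consists of the first two stages of the bigraded model of $\land U/I$. If $\land U/I$ is a complete intersection, there are no other stages. Then $H(B)=(\land U/I)\otimes\land W''$ is a complete intersection, and by (c) this in turn implies that $B$ is formal.

Suppose that $B$ is formal. Then so is its retract $B'$. Grade $B'$ by the word length in $W'$. By the choice of $W'$, every cocycle of positive length is decomposable. By (b), the algebra $H(B')$ is generated by classes of length $0$, so it is concentrated in length $0$. Thus $B'$ is the bigraded model of $\land U/I$, which is a complete intersection by Theorem \ref{ci}.
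\end{proof}

For a map $g:X\to Y$, define $(H^*(Y):H^*(X))_g$ as in the Introduction, after adding the term $g^*(u)\otimes1$ to $\varphi(u)$ in (\ref{jets}).

\begin{proposition}\label{components}
Suppose that $H^*(Y)$ is a complete intersection, and let $g:X\to Y$ be any map. Then $\Map(X,Y;g)$ is formal if and only if its cohomology is a complete intersection, and this holds if and only if $(H^*(Y):H^*(X))_g$ is a complete intersection.
\end{proposition}

\begin{proof}
By (c), the rationalization of $Y$ is the homotopy fiber of the map
$$K_0=\prod_uK(\Q,|u|)\longrightarrow K_1=\prod_jK(\Q,|f_j|)$$
defined by the $f_j$. Apply $\Map(X,-)$ and use Thom's description \cite{Th}. The component $K_0'$ of $\Map(X,K_0)$ determined by $g$ is a product of Eilenberg-MacLane spaces with cohomology $\land U_X$, and the evaluation map induces $\varphi$. The null component $K_1'$ of $\Map(X,K_1)$ is the product of the $K(\Q,|f_j|-|e_\alpha|)$ with $|e_\alpha|<|f_j|$. The map $K_0'\to K_1'$ is given by the classes $f_{j,\alpha}$, and $\Map(X,Y;g)$ is rationally a component of its homotopy fiber.

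We form this fiber in two steps. The factors $K(\Q,1)$ of $K_1'$ replace $K_0'$ by a covering. Its model is the free algebra $\land U'$ obtained from $\land U_X$ by killing the $f_{j,\alpha}$ of degree $1$, which are linear. The other factors are simply connected, and they give the model
\begin{equation}\label{model}
\big(\land U'\otimes\land(y_{j,\alpha}),d\big)\,,\qquad dU'=0\,,\quad dy_{j,\alpha}=f_{j,\alpha}\,,
\end{equation}
where $|f_j|-|e_\alpha|\geq2$. Since $\land U'/(f_{j,\alpha})=(H^*(Y):H^*(X))_g$, the result follows from Lemma \ref{twostage}.
\end{proof}

A retract of a complete intersection is a complete intersection. Indeed, the retraction lifts to the bigraded models, so the generators of the smaller model embed in those of the larger one, and Theorem \ref{ci} applies.

Now $H^*(Y)$ is a retract of $H^*(M)$. It is also a retract of $(H^*(Y):H^*(X))$, by the map $u\mapsto u_0$ and the map that kills the $u_\alpha$ with $\alpha\neq0$. With Proposition \ref{target}, this shows that each of (1), (2) and (3) forces $H^*(Y)$ to be a complete intersection. They are then equivalent by Proposition \ref{components}. \qed

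\section{Proof of Theorem \ref{explicit}}

Write $A=H^*(X)$, and let $H=H^*(Y)=\land U/I$, $I=(f_j)$, be a minimal presentation. We identify $u_0$ with $u$, so that $f_{j,0}=f_j$.

If $H$ has the stated form, we can take the $f_j$ in $\land U^{\leq m}$. Then $f_{j,\alpha}=0$ for $\alpha\neq0$, and (\ref{model}) is the tensor product of the model of $Y$ and a free algebra with zero differential. So $\Map(X,Y;0)$ splits as asserted, and it is formal.

Suppose conversely that $\Map(X,Y;0)$ is formal. Then $H$ and $(H:A)$ are complete intersections, and we use nothing else. Choose sets $J_\alpha$ such that the $f_{j,\alpha}$ with $j\in J_\alpha$ form a minimal system of relations for $(H:A)$. The set $J_0$ contains every $j$, as one sees by killing the $u_\alpha$ with $\alpha\neq0$.

Fix $\beta\neq0$. Divide $\land U_X$ by $I$, by the $u_\alpha$ with $\alpha\neq0,\beta$, and by the products of two variables of index $\beta$. The quotient is the sum of $H$ and the free $H$-module on the $u_\beta$. In it $f_{j,\alpha}$ vanishes for $\alpha\neq\beta$, and $f_{j,\beta}$ becomes
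$$\omega_j=\sum_{|u|>|e_\beta|}u_\beta\,\frac{\partial f_j}{\partial u}\,.$$
Consequently
\begin{equation}\label{rows}
\mbox{every $\omega_j$ is an $H$-linear combination of the $\omega_i$ with $i\in J_\beta$.}
\end{equation}

\begin{lemma}\label{split}
If $J_\beta=\emptyset$ and $k=|e_\beta|>0$, then $H\cong H'\otimes\land U^{>k}$, where $H'$ is a complete intersection generated in degrees $\leq k$.
\end{lemma}

\begin{proof}
By (\ref{rows}), $I$ is stable under the derivations $\partial/\partial u$ with $|u|>k$. Write an element of $I$ as a polynomial in these variables with coefficients in $\land U^{\leq k}$. Up to a nonzero scalar, the coefficient of a monomial of maximal length is an iterated derivative, so it lies in $I$. By induction all the coefficients lie in $I$. Thus $I$ is generated by $I\cap\land U^{\leq k}$, which gives the splitting. The factor $H'$ is a retract of $H$, hence a complete intersection.
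\end{proof}

By Theorem \ref{ci} the minimal relations of $H$ and of $(H:A)$ have even degree. Hence $J_\beta=\emptyset$ whenever $|e_\beta|$ is odd, and Lemma \ref{split} proves the theorem for odd $m$.

Suppose now that $H$ is finite dimensional. If $A^{\rm odd}\neq0$, apply Lemma \ref{split} with the least odd $k$ such that $A^k\neq0$, and replace $H$ by $H'$. This is allowed because $(H':A)$ is a retract of $(H:A)$. We may thus assume that variables $u_\alpha$ occur only for even $|e_\alpha|$, so that $u_\alpha$ has the parity of $u$.

In the rest of this section a bar denotes reduction modulo the odd variables. Let $x_1,\dots,x_r$ be the even variables of $U$, and let $r_\alpha$ be the number of those with $|x_i|>|e_\alpha|$. The $\overline f_j$ form a regular sequence with finite dimensional quotient $\overline H$, so there are $r$ of them. We use the following result of Scheja and Storch \cite{SS}: for a regular sequence of $r$ homogeneous polynomials in $r$ variables of positive degrees, the Jacobian determinant is nonzero in the quotient algebra and generates its socle.

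In particular $\Delta=\det(\partial\overline f_j/\partial x_i)$ is nonzero in $\overline H$. By Laplace expansion, the $r_\beta$ columns with $|x_i|>|e_\beta|$ have a nonzero minor of size $r_\beta$. By (\ref{rows}) this forces $|J_\beta|\geq r_\beta$ for $\beta\ne0$, and we also have $|J_0|=r_0$. On the other hand, by Theorem \ref{ci} the $\overline f_{j,\alpha}$ with $j\in J_\alpha$ form a regular sequence in $\sum r_\alpha$ variables. Therefore $|J_\alpha|=r_\alpha$ for all $\alpha$, and the Jacobian determinant of this sequence is nonzero in $\overline{(H:A)}$.

We compute this determinant. The entry $\partial\overline f_{j,\alpha}/\partial x_{i,\beta}$ is the coefficient of $e_\alpha$ in $e_\beta\cdot\varphi(\partial\overline f_j/\partial x_i)$. It equals $\partial\overline f_j/\partial x_i$ if $\alpha=\beta$, and it is zero if $\alpha\neq\beta$ and $|e_\alpha|\leq|e_\beta|$. The matrix is thus block triangular, with determinant
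$$\pm\,\Delta\prod_{\beta\neq0}\Delta_\beta\,,$$
where $\Delta_\beta$ is a minor of size $r_\beta$ of $(\partial\overline f_j/\partial x_i)$. If $r_\beta>0$, then $\Delta_\beta\in\overline H^+$ because the $f_j$ are decomposable, and so $\Delta\Delta_\beta=0$ in $\overline H$. Hence $r_\beta=0$ and $J_\beta=\emptyset$ for all $\beta\neq0$. Lemma \ref{split} with $k=m$ concludes the proof. \qed

\medskip
In the situation of Corollary \ref{spheres}, the factor generated in degrees $\leq m$ has no even generator, so by Theorem \ref{ci} it has no relation. Then $H^*(Y)$ is free and finite dimensional, that is, an exterior algebra. This proves the corollary.

\section{Proof of Theorem \ref{ci}}

If $H$ is a complete intersection, then $V=V_0\oplus V_1$ has finite type, and each $V[D]$ is finite dimensional. Suppose conversely that each $V[D]$ is finite dimensional, and that the model is built from the minimal presentation $H=\land U/(f_j)$. Note that $V$ has finite type. By a \emph{quotient} of $\land V$ we mean an algebra $\land W=\land V/(V')$, where $V'\subset V$ is a bigraded subspace that generates a differential ideal.

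\begin{lemma}\label{slope}
For every quotient $\land W$ and every $D\geq 1$, the function $\ell=Dp-q$ is bounded above on the set of $(p,q)$ with $H_p^q(\land W)\neq0$.
\end{lemma}

\begin{proof}
Write $W=W'\oplus W''$, with $\ell>0$ on $W'$ and $\ell\leq0$ on $W''$. The differential decreases $\ell$, so $W''$ generates a differential ideal, and $\land W'$ is a quotient of $\land V$. The space $W'$ embeds in $V[D]$. Let $w_1,\dots,w_k$ be a bigraded basis of it, ordered by degree and then by lower degree. Then $dw_i\in\land(w_1,\dots,w_{i-1})$ in $\land W'$, so we have quotients $B_i=\land(w_i,\dots,w_k)$, with $dw_i=0$ in $B_i$ and $B_{k+1}=\Q$.

We prove by descending induction that $H(B_i)$ is finite dimensional. If $w_i$ is odd, use the exact sequence $0\to w_iB_{i+1}\to B_i\to B_{i+1}\to0$. If $w_i$ is even, then $B_i$ is generated in degrees $\geq2$. The projection $\land V\to B_i$ kills $V_p^q$ for $q\geq Dp$, so Theorem \ref{mapping} applies to it, and the class of $w_i$ is nilpotent. Moreover $H(B_i)/w_iH(B_i)$ embeds in $H(B_{i+1})$. Hence $H(B_i)$ is finite dimensional.

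Finally filter $\land W=\land W'\otimes\land W''$ by the word length in $W''$, and filter the successive quotients by the lower degree of the factor $\land W''$. Both filtrations are finite in each bidegree. The homology of the resulting graded complex is $H(\land W')\otimes\land W''$, and $\ell$ is bounded above on it.
\end{proof}

\begin{lemma}\label{drop}
Let $B$ be a quotient with $H_p(B)=0$ for $p>t$. Let $y$ be a generator of $B$ of odd degree $b$ and lower degree $a$, with $dy=0$. Then $H_p(B/(y))=0$ for $p>t-a$.
\end{lemma}

\begin{proof}
Put $B'=B/(y)$. Multiplication by $y$ identifies $B'$ with $yB$, so we have exact sequences
$$H_{p+a+1}^{q+b-1}(B')\to H_p^q(B')\to H_{p+a}^{q+b}(B)\,.$$
If $H_p^q(B')\neq0$ for some $p>t-a$, it follows that $H_{p+k(a+1)}^{q+k(b-1)}(B')\neq0$ for all $k\geq0$. This contradicts Lemma \ref{slope} with $D=b$.
\end{proof}

Apply Lemma \ref{drop}, with $t=a=0$, to the odd generators in $V_0$, one after the other. Only finitely many of them matter in a given degree. We find that
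$$B=\land V/(V_0^{\rm odd})$$
has its homology $\overline H$ concentrated in lower degree $0$. By minimality $d$ is then injective on $V_1\subset B$. Its image lies in $\land V_0^{\rm even}$, so $V_1$ is odd and all the $f_j$ have even degree. Let $\overline f_j$ be the image of $f_j$ in $\land V_0^{\rm even}$.

To prove that the $\overline f_j$ form a regular sequence we adapt the method of amplitude inequalities \cite{Iv}. It rests on Hochster's theorem \cite[\S\S 8.4, 8.5]{BH}: a noetherian local ring $(R,\mathfrak m)$ containing a field has a module $N$, not necessarily finitely generated, such that $\mathfrak mN\neq N$ and every system of parameters of $R$ is an $N$-regular sequence. We need the following standard consequence.

\begin{lemma}\label{hochster}
Let $S=\Q[x_1,\dots,x_r]$, $\mathfrak m=(x_1,\dots,x_r)$, and let $\mathfrak p\subset\mathfrak m$ be a prime of height $h$. There is an $S$-module $N$ of flat dimension $\leq h$ with $\mathfrak pN=0$ and $\mathfrak mN\neq N$.
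\end{lemma}

\begin{proof}
Take for $N$ a module as above over $R=(S/\mathfrak p)_{\mathfrak m}$, and let $e\leq r$ be its flat dimension over $S$. There is a prime $\mathfrak q$ with $\Tor_e^S(S/\mathfrak q,N)\neq0$. Since $\Tor_e^S(-,N)$ is left exact, we also have $\Tor_e^S(k(\mathfrak q),N)\neq0$, where $k(\mathfrak q)$ is the residue field. This forces $\mathfrak p\subset\mathfrak q\subset\mathfrak m$. The last group is the Koszul homology in degree $e$ of a regular system of parameters of $S_{\mathfrak q}$, with coefficients in $N_{\mathfrak q}$.

Now $\mathfrak q$ contains $\hgt\mathfrak q-h$ elements that are part of a system of parameters of $R$. Each is a non zero divisor on $N_{\mathfrak q}$ modulo the preceding ones. The Koszul homology therefore vanishes above degree $\hgt\mathfrak q-(\hgt\mathfrak q-h)=h$ \cite[Theorem 1.6.16]{BH}. Thus $e\leq h$.
\end{proof}

Fix $k$, and choose finitely many even generators $x_1,\dots,x_r$ in $V_0$ such that $\overline f_1,\dots,\overline f_k$ lie in $S=\Q[x_1,\dots,x_r]$. Consider the Koszul complex
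$$E=S\otimes\land(y_1,\dots,y_k)\subset B\,.$$
With its lower grading, $B$ is a free resolution of $\overline H$ over $S$. So $\Q\otimes_SB$ has no homology in lower degrees $>r$. By $k$ applications of Lemma \ref{drop}, the homology of $\Q\otimes_EB$ is also bounded in lower degree.

Suppose that $\overline f_1,\dots,\overline f_k$ is not regular. These elements then lie in a homogeneous prime $\mathfrak p$ of height $<k$. Let $N$ be given by Lemma \ref{hochster}. Then
\begin{equation}\label{vanish}
H_p(N\otimes_SB)=\Tor_p^S(N,\overline H)=0\qquad\mbox{for }p\geq k\,.
\end{equation}
We regard $N$ as a differential $E$-module in lower degree $0$, on which the $y_j$ act by zero. The semifree $E$-module $B$ is homotopy equivalent to its minimal semifree resolution, which has the form $E\otimes H(\Q\otimes_EB)$. Therefore $H(N\otimes_EB)$ is bounded in lower degree. It is nonzero, because $H_0(N\otimes_EB)=N\otimes_S\overline H$ maps onto $N/\mathfrak mN$. Let $t\geq0$ be its top lower degree.

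Since $\overline f_jN=0$, the powers of the ideal $(y_1,\dots,y_k)$ filter $N\otimes_SB$ by subcomplexes. The successive quotients are
$$\land^i(y_1,\dots,y_k)\otimes(N\otimes_EB)\,,\qquad0\leq i\leq k\,.$$
The last one is a subcomplex and has nonzero homology in lower degree $t+k$. The others have no homology in lower degrees $\geq t+k$. Hence $H_{t+k}(N\otimes_SB)\neq0$, which contradicts (\ref{vanish}).

The $\overline f_j$ thus form a regular sequence. Filter the Koszul complex of $f_1,\dots,f_k$ over $\land U$ by the word length in $U^{\rm odd}$. The associated graded complex is the tensor product of $\land U^{\rm odd}$ and the Koszul complex of $\overline f_1,\dots,\overline f_k$. So, for every $k$, the Koszul complex of $f_1,\dots,f_k$ has no homology in positive lower degrees. Its first homology maps onto the annihilator of $f_k$ in $\land U/(f_1,\dots,f_{k-1})$, which is therefore zero. This proves that $H$ is a complete intersection. \qed

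\section{Proof of Theorem \ref{mapping}}

Let $x_1,\dots,x_r$ be a basis of the even part of $Z_0^{\leq D}$, and let $r'$ be the dimension of the odd part. The morphism $\psi$ factors through $\land Z/(x_1,\dots,x_r)$. This algebra is quasi-isomorphic to the Koszul complex of the $x_i$ on $H(\land Z)$, so it has no homology in lower degrees $>r$. From now on $\land Z$ denotes this quotient. It contains the acyclic differential ideal
$$J=(\land Z)_{>r}\oplus d\big((\land Z)_{r+1}\big)\,.$$

Write $Z=Z[D]\oplus T$, where $T$ is the sum of the $Z_p^q$ with $q>D(p+1)$. Note that $T=T^{\geq2}$. The ideal $K$ generated by $Z[D]$ is differential. Indeed, let $z\in Z_p^q$, and suppose that $dz$ contains a product of $k\geq2$ elements of $T$, of lower degrees $p_1,\dots,p_k$. Then
$$q+1\geq\sum_i\big(D(p_i+1)+1\big)=D(p-1+k)+k\geq D(p+1)+2\,,$$
so that $z\in T$. Let $\pi:\land Z\to\land Z/K=\land T$ be the projection. A nonzero product of $r+r'+1$ basis elements of $Z[D]$ has at most $r'$ factors of lower degree $0$. Hence
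\begin{equation}\label{power}
K^{r+r'+1}\subset J\,.
\end{equation}

We use Sullivan's cylinder (see \cite[Chapter 2]{FOT})
$$C=\land Z\otimes\land(sZ\oplus dsZ)\,,\qquad|sz|=|z|-1\,.$$
Extend $s$ to a derivation of $C$ that kills $sZ$ and $dsZ$. The derivation $\theta=sd+ds$ is locally nilpotent. Let $\lambda_0:\land Z\to C$ be the inclusion and put $\lambda_1=e^\theta\lambda_0$. The element $\lambda_1z-z-dsz$ lies in the ideal $\mathfrak b$ generated by $Z$ and $dsZ$, and it involves only generators $w$, $sw$, $dsw$ with $w$ of smaller lower degree than $z$. It follows by induction that
$$C=\lambda_0(\land Z)\otimes\lambda_1(\land Z)\otimes\land sZ\,,$$
that $C$ is semifree over the product of the first two factors, and that $\mathfrak b$ is generated by $\lambda_0Z$ and $\lambda_1Z$.

Extend scalars in the second factor along $\psi$, and then in the first along $\pi$. We obtain differential algebras
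$$P=\land Z\otimes\land W\otimes\land sZ\,,\qquad E=P/KP=\land T\otimes\land W\otimes\land sZ\,.$$
The inclusion $\land W\to P$ is a quasi-isomorphism, and $P$ is semifree over $\land Z$.

\begin{lemma}\label{null}
Let $I\subset E$ be the ideal generated by $T\oplus W$. Every cocycle in $I$ is a boundary in $E$.
\end{lemma}

The theorem follows from this lemma. Each class in $H^+(\land W)=H^+(P)$ vanishes in $H(P/KP)$, so it is represented by a cocycle in $KP$. By (\ref{power}), a product of $r+r'+1$ such classes is represented by a cocycle in $JP=J\otimes_{\land Z}P$. This complex is acyclic, so the product is zero.

\begin{proof}[Proof of Lemma \ref{null}]
We show that $I$ is generated by the differentials of some free generators of $E$. Some care is needed because $\mathcal O=\land s(Z^1)$ is a polynomial algebra in degree $0$. The ideal
$$\mathfrak a=\mathfrak b^2+s(Z^{\geq2})\,\mathfrak b+\big(Z^1,\,ds(Z^1)\big)$$
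of $C$ is stable under $\theta$. Let $(a_i)$ be a basis of $Z^1$. For $z\in Z^q$ with $q\geq2$, write the component of $dz$ in $Z^1\cdot Z^q$ as $\sum a_i\tau_i(z)$. Let $\tau=\sum(sa_i)\,\tau_i$, an $\mathcal O$-linear endomorphism of $\mathcal O\otimes Z^q$. The $\tau_i$ strictly decrease the lower degree. Hence $\tau$ is nilpotent and preserves $\mathcal O\otimes T^q$.

For $w\in\mathcal O\otimes Z^q$ we have $\theta(dsw)=0$ and $\theta w\equiv dsw+\tau w$ modulo $\mathfrak a$. Therefore $\theta^kz\equiv ds(\tau^{k-1}z)+\tau^kz$ for $k\geq1$, and
$$\lambda_1z\equiv e^\tau z+d\widetilde z\pmod{\mathfrak a}\,,\qquad\mbox{where }\ \widetilde z=\sum_{k\geq1}\frac{s(\tau^{k-1}z)}{k!}\,.$$
The operator $\sum\tau^{k-1}/k!$ is invertible. So the $\widetilde z$, for $z$ in a homogeneous basis of $Z^{\geq2}$, freely generate $\land sZ$ over $\mathcal O$.

The image of $\mathfrak b$ in $E$ is $I$, which is zero in degrees $\leq1$. The image of $\mathfrak a$ thus lies in $I'=I^2+s(Z^{\geq2})I$. In $I/I'=\mathcal O\otimes(T\oplus W)$ we get
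$$d\widetilde z=Q\psi(z)-\pi(e^\tau z)\,.$$
Choose a graded subspace $L\subset Z[D]$ that $Q\psi$ maps isomorphically onto $W$. For $z\in T$ the right hand side is $-e^\tau z$, because $Q\psi(T)=0$. For $z\in L$ it is $Q\psi(z)$ modulo $\mathcal O\otimes T$. Hence, if $(z_i)$ is a homogeneous basis of $T\oplus L$, the $d\widetilde z_i$ form a basis of $I/I'$ over $\mathcal O$.

By induction on the degree, the $d\widetilde z_i$ form a basis of the free $\land sZ$-module $I/I^2$. The powers of $I$ give a finite filtration in each degree, so these elements generate the ideal $I$ and freely generate the algebra $E$ over $\land sZ$. We can therefore write $E=\land(\widetilde z_i,d\widetilde z_i)\otimes F$ for a graded subalgebra $F$.

Let $\mathfrak c$ be the differential ideal generated by the $\widetilde z_i$ and the $d\widetilde z_i$. For $k\geq1$ the complex
$$\mathfrak c^k/\mathfrak c^{k+1}=\land^k(\widetilde z_i,d\widetilde z_i)\otimes E/\mathfrak c$$
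is acyclic. The generators of $\mathfrak c$ have positive degree, so its powers give a finite filtration in each degree, and $\mathfrak c$ is acyclic. Since $I\subset\mathfrak c$, the lemma follows.
\end{proof}

\section{The other components}

Theorem \ref{main} and Proposition \ref{components} together settle the question for the whole mapping space.

\begin{corollary}
For $X$ and $Y$ as in {\rm (H)}, all the components of $\Map(X,Y)$ are formal if and only if $(H^*(Y):H^*(X))_g$ is a complete intersection for every $g:X\to Y$.
\end{corollary}

In contrast, a single component other than that of the constant maps can be formal without its cohomology being a complete intersection.

\begin{proposition}
There are a simply connected rational space $Y$ of finite type and a map $g:S^3\to Y$ such that $\Map(S^3,Y;g)$ is rationally the product of $S^5\vee S^5$ and of Eilenberg-MacLane spaces.
\end{proposition}

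\begin{proof}
Let $\mathbb L=\oplus_{k\geq1}\mathbb L^{(k)}$ be the free Lie algebra on two generators of degree $4$, decomposed by bracket length. It is a Lie model of $S^5\vee S^5$. Let $t$ have degree $-2$, and consider the Lie subalgebra
$$L'=\bigoplus_{k\geq1}\ \bigoplus_{0\leq j<k}\mathbb L^{(k)}t^j\ \subset\ \mathbb L\otimes\Q[t]\,.$$
It has finite type and lies in degrees $\geq4$. Let $L=\Q\xi\ltimes L'$, where $\xi$ has degree $2$ and acts by $\partial/\partial t$. Let $Y$ be the rational space with Lie model $(L,0)$, and let $g$ represent $\xi$.

By \cite[Theorem 1.5]{Be}, a Lie model of $\Map(S^3,Y;g)$ is obtained from $H^*(S^3)\otimes L$ by twisting with $e\xi$, where $e$ generates $H^3(S^3)$, and truncating in degree $0$. This gives
$$\Q\xi\oplus L'\oplus eL'\,,\qquad\partial x=e[\xi,x]\,.$$
The ideal $\mathfrak g=L'\oplus eL'$ is a model of the homotopy fiber $F$ of the composite $\Map(S^3,Y;g)\to Y\to S^3_\Q$. The group $S^3$ acts on the mapping space by translations of the source, and the orbit of $g$ maps to $S^3_\Q$ by a rational equivalence. The action therefore gives a rational equivalence $S^3\times F\to\Map(S^3,Y;g)$.

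An element of $[L',L']$ of bracket length $k$ has degree at most $k-2$ in $t$, so $[L',L']\subset[\xi,L']$. Hence evaluation at $t=0$ on $L'$, together with the projection on $eL'$, defines a morphism of differential Lie algebras
$$\mathfrak g\to\mathbb L\times e\big(L'/[\xi,L']\big)\,,$$
where the differential of the target is zero and its second factor is abelian. This is a quasi-isomorphism, since the kernel of $\partial/\partial t$ on $L'$ is $\mathbb L$. So $F$ is rationally the product of $S^5\vee S^5$ and of Eilenberg-MacLane spaces.
\end{proof}

This component is formal. Its cohomology is not a complete intersection, because it retracts onto $H^*(S^5\vee S^5)$.

\end{document}
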